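\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\ze}{\zeta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\hh}{\mathfrak h}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Psiz}{\Psi^{(0)}}
\newcommand{\Psii}{\Psi^{(\infty)}}
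\newcommand{\no}{\noindent}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The tt*-Toda connection problem]
{A direct solution of the connection problem for the tt*-Toda equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The global solutions of the $A_n$ tt*-Toda equations, with their asymptotic
data and monodromy data, were determined by Guest, Its and Lin. We give a short
proof of their theorem, based on one recessive solution of the Lax pair. It
needs neither loop groups nor the solvability of a Riemann-Hilbert problem. It
treats even and odd $n$ together, includes the non-generic solutions, and does
not use anti-symmetry.
\end{abstract}

\maketitle

\section{The equations}\label{1}

Let $N=n+1\ge2$. This article is concerned with the system
\begin{equation}\label{toda}
2(w_j)_{t\bar t}=e^{2(w_j-w_{j-1})}-e^{2(w_{j+1}-w_j)},\quad j\in\Z,
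\end{equation}
for real functions $w_j=w_{j+N}$ of $x=|t|$. We take $w=(w_0,\dots,w_n)$ to lie
in $\hh=\{w\in\R^N\mid\sum w_j=0\}$. The {\em anti-symmetric case}
$w_j+w_{n-j}=0$ is the tt*-Toda system of Cecotti and Vafa \cite{CV91}. A
solution is {\em global} if it is smooth for $0<x<\infty$.

The connection problem asks how the behaviour of a global solution at $x=0$ is
related to its behaviour at $x=\infty$. For $n=1,2,3$ see \cite{MTW77},
\cite{Ki89} and \cite{GIL1},\cite{GIL2},\cite{GIL3}, respectively. For general
$n$, Tracy and Widom \cite{TW98} solved it for a subfamily of solutions, using
Fredholm determinants. Mochizuki \cite{Mo13},\cite{Mo14} classified the global
solutions and found their Stokes data, using harmonic bundles. Neither of these
two approaches assumes anti-symmetry. The complete answer in the anti-symmetric
case is the theorem of Guest, Its and Lin \cite{GIL}, and our purpose is to give
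a simpler proof of it.

To state it, put $\om^s=e^{2\pi\ii s/N}$ for $s\in\R$, and $L_k=|1-\om^k|$, so
that $L_k=2\sin\frac{\pi k}N$ for $0\le k\le N$. Let
\[
\cA=\{m\in\hh\mid m_{j-1}-m_j\ge-1\text{ for all }j\},
\]
where indices are read mod $N$, and let $\mathring\cA$ be its interior in
$\hh$. For $m\in\cA$ let $s_k$ be the $k$-th elementary symmetric function of
the numbers $\om^{m_j-j+\frac n2}$, $0\le j\le n$.

Vectors such as $w$ and $m$ will also be regarded as diagonal matrices. We write
$E_{j,k}$ for the matrix units, $\one=(1,\dots,1)^T$, $D=\diag(\om^j)$ and
$\Om=(\om^{jk})$. Permutation matrices $\Pi,\De,C$ are defined by
\[
(\Pi y)_j=y_{j+1},\quad(\De y)_j=y_{n-j},\quad(Cy)_j=y_{-j}.
\]
With $W=e^{-w}\Pi e^w$, the isomonodromic o.d.e.\ of a solution $w$ is
\begin{equation}\label{iso}
\Psi_\ze=\left[-\tfrac1{\ze^2}W-\tfrac1\ze xw_x+x^2W^T\right]\Psi.
\end{equation}
On each sector
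\[
\Sigma_r=\{-\pi+\tfrac{\pi r}N<\arg\ze<\tfrac{\pi(r+1)}N\},\quad r\in\Z,
\]
it has canonical solutions $\Psiz_r$ at $\ze=0$ and $\Psii_r$ at $\ze=\infty$
(section \ref{3.1}).

\begin{theorem}\label{main}
For each global solution of (\ref{toda}) the limit
$m=-\lim_{x\to0}w(x)/\log x$ exists, and $w\mapsto m$ is a bijection from the
set of global solutions to $\cA$. The solution is anti-symmetric if and only if
$m$ is. It has the following properties.

\smallskip\no
(I) Asymptotics at $t=0$: if $m\in\mathring\cA$, then
\[
w_j=-m_j\log x-\tfrac12\log l_j+o(1),\quad
l_j=N^{-2m_j}\prod_{k=1}^n
\frac{\Ga\big(\frac{k+m_{j-k}-m_j}N\big)}{\Ga\big(\frac{k+m_j-m_{j+k}}N\big)}.
\]

\no
(II) Asymptotics at $t=\infty$: for $m\in\cA$ and $1\le k\le n$,
\[
\sum_{j=0}^n\om^{-k(j+\frac12)}w_j
=\tfrac{\ii N}{2\pi}\,s_k\,K_0(2L_kx)+O(e^{-2(L_k+\delta)x}).
\]
Here $K_0$ is the modified Bessel function, and $\delta>0$ depends only on $N$.

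\smallskip\no
(III) Monodromy data: for $m\in\cA$ and $r\in\Z$,
\[
\Psiz_r=\Psiz_{r-1}Q_r,\quad
\Psii_r=\Psii_{r-1}CQ_rC,\quad
\Psii_r=\Psiz_r\tfrac1NC,
\]
where
\begin{equation}\label{Q}
Q_r=I+\sum_{\substack{j\in\Z,\ 1\le k\le n\\ 2j+k=r}}\om^{k/2}s_k\,E_{j+k,j}.
\end{equation}
\end{theorem}

In the anti-symmetric case $m_{j-k}-m_j=m_{n-j}-m_{n-j+k}$, so (I) is the
formula of \cite{GIL}. Pairing the terms $j$ and $n-j$ in (II), and using
$K_0(z)=(\frac\pi{2z})^{1/2}e^{-z}(1+O(\frac1z))$, we recover their formula
\[
\sum_{j=0}^{\lfloor N/2\rfloor-1}w_j\sin\tfrac{(2j+1)k\pi}N
=-\tfrac N8s_k(\pi L_kx)^{-\frac12}e^{-2L_kx}+O(x^{-\frac32}e^{-2L_kx}).
\]
Remark \ref{dictionary} translates (III) into their notation. We also obtain
their criterion for a solution near zero to be global:

\begin{corollary}\label{criterion}
Let $m\in\mathring\cA$ and $\log\hat c\in\hh$. Near $x=0$ there is exactly one
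solution with $w=-m\log x-\log\hat c+o(1)$. The following are equivalent:

(1) $w$ extends to a global solution.

(2) $\hat c_j^2=l_j$ for all $j$.

(3) $\Psii_r=\Psiz_r\frac1NC$ for one $r$, or for all $r$.

\no In the anti-symmetric case they are also equivalent to:

(4) The Stokes factors and connection matrices of the subsidiary o.d.e.\ (see
section \ref{5}) belong to
$\SL_N^\De\R=\{B\in\SL_N\C\mid\De\bar B\De=B\}$.
\end{corollary}

In \cite{GIL}, solutions near zero are built by an Iwasawa factorization, and
their full connection matrices are computed from Barnes integrals. Solutions
near infinity are built from a Riemann-Hilbert problem. A vanishing lemma
identifies the two families for small $m$. Then p.d.e.\ theory and analytic
continuation in $m$ extend the identification. This is still the route outlined
in \cite{Gu26}, and we know of no other proof of the complete statement.

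Our argument works with the given global solution throughout. The Lax pair is
viewed on the quadrant $u,v>0$, where $uv=x^2$. On each edge of the quadrant it
reduces to an explicit o.d.e., whose recessive solution extends to the interior.
The main point is that {\em the two extensions coincide}, and this follows from
Gronwall's inequality (Theorem \ref{key}). Comparing them at the corner gives
(I). The Cayley-Hamilton theorem expresses all canonical solutions through this
one vector, which gives (III), and Cauchy's formula then gives (II). Existence
and uniqueness are proved by convexity, in an appendix (section \ref{6}) which
uses only section \ref{2.1}. Beyond textbook analysis we quote only Theorem
\ref{classical}, which is needed to define the monodromy data.

Several ingredients are known. Recessive solutions and their ``light-cone
limits'' are tools of the massive ODE/IM correspondence. They were used for a
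modified sinh-Gordon equation by Lukyanov and Zamolodchikov \cite{LZ10}, who
also related the constant term at the origin to connection coefficients, and in
type $A_n$ in \cite{AD14},\cite{IS18}. Generating Stokes data by rotating one
recessive solution is Sibuya's method \cite{Si75}. The eigenvalues of the
monodromy were found by letting $x\to0$ in \cite{CV93},\cite{GIL1}, and the
Stokes factors were related to its characteristic polynomial in
\cite{Mo13},\cite{GH17},\cite{Ho17}. The integral equation of section \ref{4.3}
has a kernel of the type studied in \cite{TW98}. Our contribution is the direct
proof of Theorem \ref{key} and the deduction of (I)--(III) from it.

\section{The zero curvature formulation}\label{2}

In this section we set up the linear system and take its limit as $x\to0$. Until
the appendix we use the maximum norm on $\C^N$, and the associated operator
norm.

\subsection{Admissible solutions}\label{2.1}\

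Put $p=xw_x$, $b_j=e^{2(w_j-w_{j-1})}$ and $a_j=x^2b_j$. Then
\begin{equation}\label{pa}
x(p_j)_x=2(a_j-a_{j+1}),\quad x(a_j)_x=2(1+p_j-p_{j-1})a_j,
\end{equation}
the first equation being (\ref{toda}).

\begin{definition}
A solution on an interval $(0,X)$ is admissible if every $a_j/x$ is integrable
near $x=0$.
\end{definition}

\no Global solutions are admissible, by Proposition \ref{zero}.

\begin{lemma}\label{limits}
If $w$ is admissible, then $a\to0$ and $p\to-m$ as $x\to0$, for some $m\in\cA$.
In particular $w/\log x\to-m$. If $m\in\mathring\cA$, then for some
$\log\hat c\in\hh$
\begin{equation}\label{chat}
w=-m\log x-\log\hat c+o(1).
\end{equation}
\end{lemma}

\begin{proof}
By the first equation of (\ref{pa}), $p$ has a limit $-m$. By the second, $a_j$
then has a limit. This limit must be zero, which rules out $1+m_{j-1}-m_j<0$. If
$m\in\mathring\cA$, the second equation gives $a=O(x^\epsilon)$ for some
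$\epsilon>0$. The first then gives $p+m=O(x^\epsilon)$, and (\ref{chat})
follows.
\end{proof}

For the rest of sections \ref{2} and \ref{3}, $w$ is any admissible solution.

\subsection{The main linear system}\label{2.2}\

We write the Lax pair of \cite{Mi81} in the form
\begin{equation}\label{lax}
\psi_x=-(e^{-\theta}W+e^\theta W^T)\psi,\quad
\psi_\theta=(xe^{-\theta}W-p-xe^\theta W^T)\psi.
\end{equation}
The substitution $\ze=x^{-1}e^{\theta-\pi\ii}$ turns the second equation into
(\ref{iso}). In terms of
\[
u=xe^{-\theta}=-1/\ze,\quad v=xe^\theta=-x^2\ze,\quad G=e^w\psi,
\]
the system reads
\begin{equation}\label{uv}
G_u=(u^{-1}p-\Pi)G,\quad G_v=-b\,\Pi^TG,
\end{equation}
and its compatibility conditions are exactly (\ref{pa}). So the $\C^N$-valued
solutions of (\ref{lax}) on $(0,X)\times\C$, holomorphic in $\theta$, form a
space $V$ of dimension $N$. Evaluation at any point identifies $V$ with $\C^N$.

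We shall use two symmetries.

\no{\em Duality:} $w_j^*=-w_{n-j}$ is another admissible solution, for which
$W^*=\De W^T\De$ and $p^*=-\De p\De$. Hence
$\psi(x,\theta)\mapsto\De\psi(x,-\theta)$ interchanges the spaces $V$ of $w$ and
of $w^*$.

\no{\em Cyclic symmetry:} as $DWD^{-1}=\om^{-1}W$, an automorphism $T$ of $V$ is
defined by
\[
(T\psi)(x,\theta)=D\,\psi(x,\theta-\tfrac{2\pi\ii}N).
\]

\begin{lemma}\label{CH}
Put $q_k=\om^{k/2}s_k$. Then $\sum_{k=0}^nq_kT^k=T^N$.
\end{lemma}

\begin{proof}
We have $(T\psi)(x,0)=T(x)\psi(x,0)$, where $D^{-1}T(x)$ is the propagator of
the $\theta$-equation from $0$ to $-2\pi\ii/N$. Thus each $T(x)$ is a matrix of
$T$. The nonzero entries of $xW$ are the $\sqrt{a_j}$. As $x\to0$ the
$\theta$-equation therefore tends to $\psi_\theta=m\psi$, and
\begin{equation}\label{Tlimit}
T(x)\to\diag(\om^{j-m_j}).
\end{equation}
So the characteristic polynomial of $T$ is that of this limit. Since
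$-\om^{m_j-j}=\om^{\frac12}\om^{m_j-j+\frac n2}$, the Cayley-Hamilton theorem
gives
\[
0=\prod_{j=0}^n(1-\om^{m_j-j}T)=\sum_{k=0}^Nq_kT^k.
\]
Finally $s_N=1$, so $q_N=-1$.
\end{proof}

\subsection{The subsidiary o.d.e.}\label{2.3}\

On the edge $v=0$, the system (\ref{uv}) reduces to
\begin{equation}\label{sub}
u\phi_u=-(m+u\Pi)\phi,\quad\text{i.e.}\quad
\phi_\ze=\left[-\tfrac1{\ze^2}\Pi+\tfrac1\ze m\right]\phi.
\end{equation}
To make this precise we use $x$ and $u$ as coordinates, with $u$ in the
universal cover of $\C^*$.

\begin{lemma}\label{edge}
For $\psi\in V$ the boundary value $\phi(u)=\lim_{x\to0}G$ exists, and
$\psi\mapsto\phi$ is an isomorphism from $V$ to the space of solutions of
(\ref{sub}). Moreover $G=R\phi$, where, for fixed $x$, the matrix $R$ is
$I+O(1/u)$ as $|u|\to\infty$.
\end{lemma}

\begin{proof}
In these coordinates (\ref{uv}) becomes
\[
xG_x=-2u^{-1}a\Pi^TG,\quad uG_u=(p-u\Pi+u^{-1}a\Pi^T)G.
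\]
By admissibility the first equation has a fundamental solution $R$ with $R=I$ at
$x=0$, and
\[
\|R-I\|\le\exp\Big(\tfrac2{|u|}\int_0^x\|a\|\,\tfrac{dx}x\Big)-1.
\]
Hence $G=R\phi(u)$, and $G\to\phi$ locally uniformly in $u$. Letting $x\to0$ in
the second equation gives (\ref{sub}). The map $\psi\mapsto\phi$ is injective,
and both spaces have dimension $N$.
\end{proof}

\begin{remark}
The matrix $R$ does the work of the factor $L_+$ in the Iwasawa factorization of
\cite{GIL}. As $w$ is already known, a linear o.d.e.\ suffices to produce it.
For the use of data on characteristics, compare \cite{Kr80}.
\qed
\end{remark}

\section{Stokes matrices}\label{3}

In this section we express all canonical solutions at each pole in terms of one
element of $V$.

\subsection{Definition of the canonical solutions}\label{3.1}\

We recall a classical theorem (\cite{BJL79}; chapter 1 of \cite{FIKN06}).

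\begin{theorem}\label{classical}
Consider a meromorphic system $\Psi_\ze=(A_2\ze^{-2}+A_1\ze^{-1}+\cdots)\Psi$
near $\ze=0$. Assume that $-A_2=P\Lambda P^{-1}$, where
$\Lambda=\diag(\lambda_j)$ has distinct entries, and that $P^{-1}A_1P$ has zero
diagonal. Let $\Sigma$ be an open sector which contains, for each $j<k$, exactly
one ray where $\operatorname{Re}((\lambda_j-\lambda_k)/\ze)=0$. Then there is a
unique fundamental solution with $\Psi=P(I+o(1))e^{\Lambda/\ze}$ as $\ze\to0$,
uniformly in closed subsectors of $\Sigma$.
\end{theorem}

We have $\Pi=\Om D\Om^{-1}$ and $\Pi^T=\Om^{-1}D\Om$. Conjugating a traceless
diagonal matrix by $\Om^{\pm1}$ gives a matrix with zero diagonal. For
$\Lambda=D$ the arguments of the rays in question lie in $\frac\pi N\Z$, and
$\Sigma_r$ contains exactly $N$ consecutive rays with such arguments. So the
theorem applies on $\Sigma_r$ to (\ref{iso}) at both poles, and to (\ref{sub})
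at $\ze=0$. It gives the canonical solutions
\begin{align*}
\Psiz_r&=e^{-w}\Om\,(I+o(1))\,e^{D/\ze},&&\ze\to0,\\
\Psii_r&=e^w\Om^{-1}(I+o(1))\,e^{x^2\ze D},&&\ze\to\infty,\\
\cX_r&=\Om\,(I+o(1))\,e^{D/\ze},&&\ze\to0.
\end{align*}

Write $\theta=\sigma+\ii\beta$. Then $\Sigma_r$ is the strip
$\frac{\pi r}N<\beta<\pi+\frac{\pi(r+1)}N$. To treat the two poles together, put
$\Psi_r^-=\Psiz_r$ and $\Psi_r^+=N\Psii_rC$. As $N\Om^{-1}C=\Om$ and
$CDC=D^{-1}$, these are characterized by
\begin{equation}\label{canonical}
\Psi_r^\pm=e^{\pm w}\Om\,(I+o(1))\,e^{-uD-vD^{-1}},\quad
\sigma\to\pm\infty\text{ in }\Sigma_r.
\end{equation}
Columns are numbered from $0$, mod $N$.

\subsection{The recessive solutions}\label{3.2}\

Fix $x$ and a sign $\pm$. We call a solution $\psi$ {\em normalized} on a
horizontal line, or open horizontal strip, if
\[
e^{u+v}\psi\to e^{\pm w}\one\quad\text{as }\sigma\to\pm\infty
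\]
there, locally uniformly in $\beta$. For example, column $0$ of $\Psi_r^\pm$ is
normalized on $\Sigma_r$.

The exponential in column $k$ of (\ref{canonical}), divided by the one in column
$0$, is
\[
\varepsilon_k=e^{(1-\om^k)u+(1-\om^{-k})v}
=\exp\big(2\ii xL_k\sinh(\theta-\tfrac{\pi\ii k}N)\big),\quad0\le k\le n.
\]
Thus
\begin{equation}\label{size}
|\varepsilon_k|=\exp\big(-2xL_k\cosh\sigma\,\sin(\beta-\tfrac{\pi k}N)\big).
\end{equation}
If $y=e^{u+v}\psi$, the definition of $T$ gives
\begin{equation}\label{rotate}
e^{u+v}\,T^k\psi=\varepsilon_k\,D^k\,y(\theta-\tfrac{2\pi\ii k}N).
\end{equation}

\begin{lemma}\label{unique}
There is only one normalized solution on a given strip $\Sigma_r$, or on a given
horizontal line with $|\beta|<\frac\pi N$.
\end{lemma}

\begin{proof}
In the case of a line, choose $\Sigma_r$ containing it. Write the difference of
two normalized solutions as $\Psi_r^\pm\xi$, with $\xi\in\C^N$. By
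(\ref{canonical}), $\xi_k\varepsilon_k\to0$ for each $k$. Now
$\varepsilon_0=1$. For $1\le k\le n$, (\ref{size}) shows that
$|\varepsilon_k|\to\infty$ on every line with $|\beta|<\frac\pi N$, and on some
line in each $\Sigma_r$. Hence $\xi=0$.
\end{proof}

\begin{definition}
Let $\psi^-\in V$ be the element whose boundary value $\phi^-$ is column $0$ of
$\cX_{-1}$. Let $\psi^+\in V$ be obtained by duality from the element $\psi^-$
of $w^*$.
\end{definition}

Since $\Sigma_{-1}$ contains the line $\beta=0$, we have
\begin{equation}\label{recessive}
e^u\phi^-(u)\to\one\quad\text{as }u\to+\infty.
\end{equation}
By Lemma \ref{edge}, for every $x$ the solution $\psi^-$ is normalized on the
line $\beta=0$ for the sign $-$. By duality, so is $\psi^+$ for the sign $+$.

\subsection{Computation of the Stokes factors}\label{3.3}\

Define operators $P_r$ on $V$ by
\[
P_r=1\ \ (-N-1\le r\le0),\qquad P_r=\sum_{k=0}^rq_kT^k\ \ (0\le r\le n),
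\]
and by $P_{r+2N}=T^NP_r$ for all $r\in\Z$. This prescribes $P_n$ twice, and the
two values agree by Lemma \ref{CH}.

\begin{theorem}\label{stokes}
Column $j$ of $\Psi_r^\pm$ is $T^jP_{r-2j}\,\psi^\pm$. Furthermore
$\Psi_r^\pm=\Psi_{r-1}^\pm Q_r$, with $Q_r$ as in (\ref{Q}).
\end{theorem}

\begin{proof}
Write $\psi=\psi^\pm$. We claim that $P_r\psi$ is normalized on $\Sigma_r$. As
$T^N$ is translation by $2\pi\ii$, it is enough to take $-N-1\le r\le n$.

For $-N\le r\le-1$ the strip $\Sigma_r$ contains the line $\beta=0$, so column
$0$ of $\Psi_r^\pm$ is $\psi$, by Lemma \ref{unique}. This extends to $r=0$ and
$r=-N-1$, by applying the lemma to the line $\beta=\frac\pi{2N}$ in
$\Sigma_0\cap\Sigma_{-1}$ and the line $\beta=-\frac\pi{2N}$ in
$\Sigma_{-N-1}\cap\Sigma_{-N}$. So the claim holds for $-N-1\le r\le0$, and
$\psi$ is normalized on $|\beta|<\pi+\frac\pi N$.

By (\ref{size}) and (\ref{rotate}) it follows that, for $1\le k\le n$,
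\begin{equation}\label{small}
e^{u+v}T^k\psi\to0\quad\text{on}\quad\tfrac{\pi k}N<\beta<\pi+\tfrac{\pi k}N,
\end{equation}
because $|\beta-\frac{2\pi k}N|<\pi$ there. Now let $1\le r\le n$. Lemma
\ref{CH} provides two expressions
\[
P_r\psi=\psi+\sum_{k=1}^rq_kT^k\psi=T^N\psi-\sum_{k=r+1}^nq_kT^k\psi.
\]
By (\ref{small}), the first is normalized on
$\frac{\pi r}N<\beta<\pi+\frac\pi N$, and the second on
$\pi-\frac\pi N<\beta<\pi+\frac{\pi(r+1)}N$. These strips cover $\Sigma_r$,
which proves the claim.

Consequently $T^jP_{r-2j}\psi$, which depends only on $j$ mod $N$, has on
$\Sigma_r$ the asymptotics of column $j$ in (\ref{canonical}). The first
assertion follows from the uniqueness of $\Psi_r^\pm$.

For the second, choose the representative $j$ for which $k=r-2j$ lies in
$[-N,n]$. Column $j$ of $\Psi_r^\pm-\Psi_{r-1}^\pm$ is $T^j(P_k-P_{k-1})\psi$.
This is zero if $k\le0$, and is $q_kT^{j+k}\psi$ if $k\ge1$. In the latter case
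$T^{j+k}\psi=T^{j+k}P_{-k-1}\psi$ is column $j+k$ of $\Psi_{r-1}^\pm$.
\end{proof}

\section{Global solutions}\label{4}

In this section we prove (I), (II) and (III). From the appendix we need two
facts about a global solution: it is admissible, and $w$ and $p$ decay
exponentially as $x\to\infty$ (Propositions \ref{infinity} and \ref{zero}).

\subsection{The connection matrix}\label{4.1}\

\begin{theorem}\label{key}
If $w$ is global, then $\psi^+=\psi^-$.
\end{theorem}

\begin{proof}
On the real quadrant $u,v>0$ put $h=e^{u+v}e^w\psi^--\one$. By (\ref{uv}),
\[
h_v=(I-b\Pi^T)h+(I-b)\one,\quad h_u=(I-\Pi)h+u^{-1}p\,(\one+h).
\]

\no{\em Step 1: $h(u,v)\to0$ as $u\to\infty$, for fixed $v$.}
For $v=0$ this is (\ref{recessive}). Since $x^2=uv$,
\[
\int_0^\infty\|b-I\|\,dv=\frac Ku,\quad\text{where}\quad
K=2\int_0^\infty\|b-I\|\,x\,dx.
\]
Here $K$ is finite, by admissibility and exponential decay. Gronwall's
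inequality for the first equation gives
\[
|h(u,v)|\le\big(|h(u,0)|+K/u\big)\,e^{2v+K/u}\to0.
\]

\no{\em Step 2: $e^{2x}\psi^\pm(x,0)\to\one$ as $x\to\infty$.}
For $s\ge0$ we have $\|e^{-s(I-\Pi)}\|\le e^{-s}e^{s\|\Pi\|}=1$. Solving the
second equation backwards from $u_1>u$, by variation of constants, we get
\[
|h(u,v)|\le|h(u_1,v)|+\int_u^{u_1}\|p\|\,(1+|h|)\,\tfrac{du}u.
\]
Apply Gronwall's inequality and let $u_1\to\infty$. By Step 1,
\[
1+|h(u,v)|\le\exp\Big(2\int_{\sqrt{uv}}^\infty\|p\|\,\tfrac{dx}x\Big).
\]
Hence $h(x,x)\to0$. As $w\to0$, this is the assertion for $\psi^-$. The
assertion for $\psi^+$ follows by duality, since $\De\one=\one$.

\no{\em Step 3.} The difference $\eta(x)=\psi^+(x,0)-\psi^-(x,0)$ is therefore
$o(e^{-2x})$. It satisfies $\eta_x=-(W+W^T)\eta$, where
$\|W+W^T\|\le2+O(|w|)$ for $x\ge1$. Gronwall's inequality, from $x$ back to $1$,
gives $|\eta(1)|=O(e^{2x}|\eta(x)|)\to0$. So $\eta(1)=0$, and $\psi^+=\psi^-$.
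\end{proof}

By Theorem \ref{stokes} we now have $\Psi_r^+=\Psi_r^-$, that is,
$\Psii_r=\Psiz_r\frac1NC$. The same theorem gives the Stokes factors, so (III)
is proved.

\begin{remark}\label{dictionary}
In \cite{GIL} the canonical solutions carry an index $k\in\frac1N\Z$. It
corresponds to $r=\lfloor\frac n2\rfloor-N(k-1)$ at $\ze=0$, and to
$r=\lfloor\frac N2\rfloor+N(k-1)$ at $\ze=\infty$. Their Stokes factor
$Q_k^{(0)}$ is thus $Q_r^{-1}=2I-Q_r$. For odd $N$ their two sectors with $k=1$
coincide, and for even $N$ they are adjacent. So (III) gives their connection
matrices $E_1=\frac1NC$ and $E_1=\frac1NCQ^{(\infty)}_{n/N}$, respectively.
\qed
\end{remark}

\subsection{Asymptotics at $t=0$}\label{4.2}\

Next we evaluate $\psi^\pm$ at the corner of the quadrant. For
$m\in\mathring\cA$ put $\kappa=N^{\frac12}(2\pi)^{-\frac n2}$ and
\begin{align*}
\gamma_j^-&=\kappa N^{m_j}\textstyle\prod_{k=1}^n
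\Ga\big(\frac{k+m_j-m_{j+k}}N\big),\\
\gamma_j^+&=\kappa N^{-m_j}\textstyle\prod_{k=1}^n
\Ga\big(\frac{k+m_{j-k}-m_j}N\big).
\end{align*}
All arguments of $\Ga$ here are positive, and $l_j=\gamma_j^+/\gamma_j^-$.

\begin{proposition}\label{corner}
Let $w$ be any admissible solution with $m\in\mathring\cA$, and let $\hat c$ be
as in (\ref{chat}). If $\psi\in V$ has boundary value $\phi$, then
\begin{equation}\label{bracket}
[\psi]:=\lim_{x\to0}\psi(x,0)=\hat c\,\lim_{u\to0}u^m\phi(u).
\end{equation}
The map $\psi\mapsto[\psi]$ is an isomorphism $V\to\C^N$, and
\[
[\psi^-]=\hat c\,\gamma^-,\quad[\psi^+]=\hat c^{-1}\gamma^+.
\]
\end{proposition}

\begin{proof}
By (\ref{sub}), $f=u^m\phi$ satisfies
\begin{equation}\label{f}
f_j'=-u^{m_j}\phi_{j+1}=-u^{m_j-m_{j+1}}f_{j+1}.
\end{equation}
The coefficients are integrable at $u=0$, so $f(0)$ exists and determines $f$.
For small $u,v>0$ put $F(u,v)=u^mG$. By (\ref{uv}) and (\ref{chat}),
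\[
(F_j)_v=-u^{m_j-m_{j-1}}b_jF_{j-1}=O(v^{m_{j-1}-m_j})\,F_{j-1},
\]
uniformly in $u$. This bound is integrable at $v=0$, and $F(u,0)=f(u)$. Hence
$F(x,x)\to f(0)$. But $F(x,x)=x^me^w\psi(x,0)$, and $x^me^w\to\hat c^{-1}$. This
proves (\ref{bracket}), and shows that $\psi\mapsto[\psi]$ is an isomorphism.

Now take $\phi=\phi^-$, and put $M_j(z)=\int_0^\infty u^{z-1}\phi_j(u)\,du$ for
$z>m_j$. Multiplying (\ref{f}) by $u^{z-m_j}$ and integrating by parts gives the
first of the properties
\[
M_{j+1}(z+1)=(z-m_j)M_j(z),\quad\lim_{z\to+\infty}M_j(z)/\Ga(z)=1.
\]
The second follows from (\ref{recessive}), since a bounded range of $u$
contributes only $o(\Ga(z))$. The functions
\[
\tilde M_j(z)=\kappa N^{z-1}\prod_{k=0}^n\Ga\Big(\frac{z+k-m_{j+k}}N\Big)
\]
satisfy the same recursion. They also have the second property, by Gauss's
multiplication formula, because $\Ga(z+s)\sim z^s\Ga(z)$ and $\sum m_k=0$. So
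the quotient $M_{j+k}(z+k)/\tilde M_{j+k}(z+k)$ is independent of $k\ge0$ and
tends to $1$. Hence $M_j=\tilde M_j$. Integrating (\ref{f}) we find
$f_j(0)=M_{j+1}(m_j+1)=\gamma_j^-$, so $[\psi^-]=\hat c\gamma^-$.

The solution $w^*$ has data $m_j^*=-m_{n-j}$ and $\hat c_j^*=1/\hat c_{n-j}$.
Applying the last formula to $w^*$, and multiplying by $\De$, gives
$[\psi^+]=\hat c^{-1}\gamma^+$.
\end{proof}

If $w$ is global, Theorem \ref{key} yields $\hat c\gamma^-=\hat c^{-1}\gamma^+$.
Thus $\hat c_j^2=l_j$, which is (I).

\subsection{Asymptotics at $t=\infty$}\label{4.3}\

Let $w$ be any global solution. Put $\psi=\psi^\pm$, $y=e^{u+v}\psi$ and
$\beta_r=\frac\pi2+\frac{\pi r}N$. For fixed $x$, define $Y=e^{u+v}P_r\psi$ on
the strip $\beta_r<\beta<\beta_{r+1}$, whose closure lies in $\Sigma_r$.

This function has period $2\pi\ii$, and equals $y$ for $|\beta|<\beta_1$. By
Theorem \ref{stokes} it tends uniformly to $e^{\pm w}\one$ as
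$\sigma\to\pm\infty$. Modulo the period, it jumps only across the lines
$\beta=\beta_k$ with $1\le k\le n$. By (\ref{rotate}), the upper minus the lower
value at $\sigma+\ii\beta_k$ is
$q_ke^{-2xL_k\cosh\sigma}D^ky(\sigma+\ii\beta_{-k})$.

Apply the residue theorem to $Y(\theta')/(1-e^{\theta-\theta'})$ on the strips
making up one period, and add. The right hand ends contribute
$2\pi\ii\,e^w\one$ and the left hand ends contribute nothing. For
$|\operatorname{Im}\theta|\le\frac\pi2$ we obtain the scalar equations
\begin{equation}\label{cauchy}
y_j(\theta)=e^{w_j}+\sum_{k=1}^n\frac{q_k\om^{jk}}{2\pi\ii}\int_\R
\frac{e^{-2xL_k\cosh\sigma}\,y_j(\sigma+\ii\beta_{-k})}
{1-e^{\theta-\sigma-\ii\beta_k}}\,d\sigma.
\end{equation}

Let $d\nu_k=e^{-2xL_k\cosh\sigma}d\sigma/(2K_0(2L_kx))$, which is a probability
measure on $\R$. For bounded continuous functions $f$ on
$|\operatorname{Im}\theta|\le\frac\pi2$ put
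\[
(\cK_kf)(\theta)=\int\frac{f(\sigma+\ii\beta_{-k})}
{1-e^{\theta-\sigma-\ii\beta_k}}\,d\nu_k,\quad
\ell_k(f)=\int f(\sigma+\ii\beta_{-k})\,d\nu_k.
\]
The argument of $e^{\theta-\sigma-\ii\beta_k}$ stays at least $\frac\pi N$ away
from $2\pi\Z$. So in the supremum norm $\|\cK_k\|\le1/\sin\frac\pi N$ and
$\|\ell_k\|=1$, for every $x$. Set
\[
\xi_k=\tfrac1{\pi\ii}\,q_kK_0(2L_kx),\quad z_k=\om^{jk}\xi_k,\quad
f=e^{-w_j}y_j.
\]
Then (\ref{cauchy}) and its limit as $\theta\to-\infty$ say that
\begin{equation}\label{neumann}
f=1+\sum_kz_k\cK_kf,\quad e^{-2w_j}=1+\sum_kz_k\ell_k(f).
\end{equation}

On the polydisc $|z_k|\le\rho$, where $\rho=\frac1{4n}\sin\frac\pi N$, the
function
\[
\Phi_x(z)=\log\Big(1+\sum_kz_k\,
\ell_k\big((I-\textstyle\sum_iz_i\cK_i)^{-1}1\big)\Big)
\]
is holomorphic and bounded by $1$. By Cauchy's estimates,
\[
\Phi_x(z)=\sum_kz_k+\sum_{|\alpha|\ge2}c_\alpha(x)z^\alpha,\quad
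|c_\alpha(x)|\le\rho^{-|\alpha|}.
\]
For large $x$ we have $|\xi_k|\le\frac\rho2e^{-2L_kx}$, and (\ref{neumann})
gives $-2w_j=\Phi_x(\om^j\xi_1,\dots,\om^{nj}\xi_n)$. Therefore
\begin{equation}\label{fourier}
-\frac2N\sum_{j=0}^n\om^{-jk}w_j=\xi_k+\sum_\alpha c_\alpha(x)\xi^\alpha,
\end{equation}
where the last sum is over those $\alpha$ with $|\alpha|\ge2$ and
$\sum_ii\alpha_i\equiv k$ mod $N$.

By the triangle inequality for chords of the unit circle,
$L_{i+i'}\le L_i+L_{i'}$, and
\[
\delta=\min_{1\le i,i'\le n}(L_i+L_{i'}-L_{i+i'})>0.
\]
Hence $\sum_i\alpha_iL_i\ge L_k+\delta$ for each $\alpha$ in (\ref{fourier}),
and the sum over $\alpha$ has modulus at most $2^ne^{-2(L_k+\delta)x}$.
Multiplying (\ref{fourier}) by $-\frac N2\om^{-k/2}$ gives (II).

\section{Solutions which are smooth near zero}\label{5}

In this section we prove Corollary \ref{criterion}. First we specify the
matrices in condition (4). By (\ref{f}), the subsidiary o.d.e.\ (\ref{sub}) has
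a unique fundamental solution $\cX^{(\infty)}$ with
$\ze^{-m}\cX^{(\infty)}\to I$ as $\ze\to\infty$. Write
$\cX^{(\infty)}=\cX_r\cD_r$. The Stokes factors and connection matrices in (4)
are normalized as in Corollary 8.13 of \cite{GIL}. They are
\[
\Om\,(\cX_{r-1}^{-1}\cX_r)\,\Om^{-1}\quad\text{and}\quad\Om\,\cD_r\,\hat c^{-1},
\]
the latter being written $\Om D_kt^m$ there.

\begin{proof}[Proof of Corollary \ref{criterion}]
Put $\eta=w+m\log x+\log\hat c$. Then $a_j$ is $e^{2(\eta_j-\eta_{j-1})}$ times
a constant times a positive power of $x$. By (\ref{pa}), the solutions with
$\eta=o(1)$ are the bounded solutions of
\[
\eta_j(x)=2\int_0^x\log(x/x')\,(a_j-a_{j+1})(x')\,\tfrac{dx'}{x'}.
\]
On a short interval the right hand side is a contraction of the unit ball, in
the supremum norm. This gives existence and uniqueness, and $w$ is admissible.
The equivalence of (1) and (2) now follows from Theorem \ref{main}.

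By (\ref{Tlimit}), $[T\psi]=\diag(\om^{j-m_j})[\psi]$. By Proposition
\ref{corner}, $[\psi^+]=\mathcal E[\psi^-]$, where
$\mathcal E=\diag(l_j/\hat c_j^2)$. These diagonal matrices commute. Putting
$B_r=[\Psi_r^-]$, column by column, we deduce from Theorem \ref{stokes} that
$[\Psi_r^+]=\mathcal EB_r$. That is,
\[
\Psii_r=\Psiz_r\,B_r^{-1}\mathcal EB_r\,\tfrac1NC.
\]
So (2) and (3) are equivalent.

By Lemma \ref{edge}, $\cX_r$ is the boundary value of $\Psi_r^-$. From
(\ref{bracket}) and $u\ze=e^{-\pi\ii}$ we get
$B_r=e^{-\pi\ii m}\hat c\,\cD_r^{-1}$. With $J_r=B_r\Om^{-1}$, the matrices in
(4) are therefore
\[
J_{r-1}^{-1}J_r\quad\text{and}\quad J_r^{-1}e^{-\pi\ii m}.
\]
The system (\ref{lax}) is traceless, so $\det\Psi_r^-=\det\Om$ and $\det J_r=1$.

Now assume anti-symmetry. Then $e^{-\pi\ii m}\in\SL_N^\De\R$ and the $s_k$ are
real. The antilinear map $\xi\mapsto\De\bar\xi$ sends $[\psi^-]$ to
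$[\psi^+]=\mathcal E[\psi^-]$, and commutes with
$\om^{\frac12}\diag(\om^{j-m_j})$. Moreover $\om^{j/2}T^jP_{r-2j}$ is a real
Laurent polynomial in $\om^{\frac12}T$. Hence $\De\bar B_r=\mathcal EB_rD$. As
$\De\bar\Om=\Om D$, we conclude that
\[
\De\bar J_r\De=\mathcal EJ_r.
\]
Thus the Stokes factors always lie in $\SL_N^\De\R$, while any one connection
matrix does so if and only if $\mathcal E=I$.
\end{proof}

\section{Appendix: o.d.e.\ theory}\label{6}

Here we prove the assertions of Theorem \ref{main} which precede (I), and the
two facts used in section \ref{4}. The tools are standard: convexity,
minimization on bounded domains (used also in \cite{GIL}), and a blow-up lemma
of Keller-Osserman type.

We use the Euclidean norm on $\hh$. A dot denotes differentiation with respect
to $\tau=\log x$, and $c$ denotes various positive constants. Equation
(\ref{toda}) is
\[
\ddot w=x^2\nabla U(w),\quad U(w)=\sum_j(e^{2(w_j-w_{j-1})}-1).
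\]
The function $U$ is convex. The numbers $d_j=2(w_j-w_{j-1})$ have sum zero, so
$U=\sum(e^{d_j}-1-d_j)$. Also $\max d_j\ge c|w|$, by homogeneity and
compactness. Hence
\begin{equation}\label{coercive}
\langle w,\nabla U(w)\rangle\ge U(w)\ge c(|w|^2+|w|^4).
\end{equation}
For a solution $w$ put $S=|w|^2$ and $H=\frac12|\dot w|^2-x^2U$. Then
\begin{equation}\label{SH}
\ddot S\ge2|\dot w|^2+cx^2(S+S^2),\quad\dot H=-2x^2U\le0.
\end{equation}

\subsection{A priori estimates}\label{6.1}\

\begin{lemma}\label{blowup}
If $f\ge0$ and $\ddot f\ge cf^2$ on $[\tau_0,\infty)$, then $\dot f\le0$.
\end{lemma}

\begin{proof}
Otherwise $\dot f>0$ from some point on, and $f\to\infty$. Then
$\dot f^2-\frac23cf^3$ is nondecreasing from that point. So the derivative of
$f^{-1/2}$ is eventually less than a negative constant, which is impossible.
\end{proof}

\begin{proposition}\label{infinity}
For a global solution, $w$ and $p$ are $O(e^{-cx})$ as $x\to\infty$.
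\end{proposition}

\begin{proof}
By (\ref{SH}) and Lemma \ref{blowup}, $S$ is bounded for $x\ge1$. Also
$S_{xx}+\frac1xS_x\ge\lambda^2S$ for some $\lambda>0$. For $\epsilon>0$ the
function $S|_{x=1}\,e^{-\lambda(x-1)}+\epsilon\log x$ satisfies the opposite
inequality on $x\ge1$. It dominates $S$ at $x=1$ and for large $x$, hence on
$[1,\infty)$ by the maximum principle. Letting $\epsilon\to0$ gives the decay of
$w$. The equation gives that of $\ddot w$, and Taylor's formula on
$[\tau,\tau+1]$ gives that of $p=\dot w$.
\end{proof}

\begin{proposition}\label{zero}
A global solution is admissible.
\end{proposition}

\begin{proof}
Put $A=\sum a_j=x^2(U+N)$. By (\ref{pa}),
\[
\ddot A\ge2\sum_ja_j(\dot p_j-\dot p_{j-1})=4\sum_j(a_j-a_{j+1})^2,
\]
so $A$ is convex. We have $\max a_j\ge A/N$, and $\min a_j\le x^2$ because
$\prod a_j=x^{2N}$. Thus $\ddot A\ge cA^2$ whenever $\tau\le0$ and $A\ge2N$. By
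Lemma \ref{blowup}, with time reversed, $A$ cannot tend to $\infty$ as
$\tau\to-\infty$. Being convex, $A$ is bounded for $\tau\le0$. Hence
$\max d_j\le2|\tau|+O(1)$ there, and $S=O(\tau^2)$ as $\tau\to-\infty$.

By (\ref{SH}), $\ddot S\ge4H$. So the monotone function $H$ cannot tend to
$+\infty$ as $\tau\to-\infty$. It follows that
$\int_{-\infty}^0x^2U\,d\tau$ is finite, and so is $\int_{-\infty}^0A\,d\tau$.
\end{proof}

By Lemma \ref{limits}, each global solution now determines a point $m\in\cA$.

\subsection{Existence and uniqueness}\label{6.2}\

Both will follow from one inequality. Let $w$ be a solution, let $g$ be any
smooth $\hh$-valued function, and put $\varrho=(1+|w-g|^2)^{1/2}$. Then
$|\dot\varrho|\le|\dot w-\dot g|$, and hence
$\varrho\ddot\varrho\ge\langle w-g,\ddot w-\ddot g\rangle$. By convexity
$\langle w-g,\nabla U(w)-\nabla U(g)\rangle\ge0$, so
\begin{equation}\label{compare}
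\ddot\varrho\ge-|\ddot g-x^2\nabla U(g)|.
\end{equation}

\begin{theorem}\label{existence}
For each $m\in\cA$ there is exactly one global solution with $w/\tau\to-m$ as
$\tau\to-\infty$.
\end{theorem}

\begin{proof}
If $w$ and $g$ are two such solutions, then $\varrho$ is convex by
(\ref{compare}). It is $o(|\tau|)$ at $-\infty$, and tends to $1$ at $+\infty$
by Proposition \ref{infinity}. Hence $\varrho\equiv1$ and $w=g$.

For existence, let $w^{(k)}$ minimize the convex coercive functional
\[
\int_{-k}^k\big(\tfrac12|\dot w+m|^2+x^2U(w)\big)\,d\tau
\]
over those $w\in H^1([-k,k],\hh)$ which vanish at $\tau=k$. It solves the
equation, with $\dot w^{(k)}=-m$ at $\tau=-k$. So $H\le\frac12|m|^2$ at
$\tau=-k$, and $H\ge0$ at $\tau=k$. By (\ref{SH}),
\[
0\le H\le\tfrac12|m|^2,\quad\int_{-k}^kx^2U\,d\tau\le\tfrac14|m|^2.
\]
With (\ref{coercive}), this bounds the $w^{(k)}$ in the $H^1$ norm of every
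compact interval. A subsequence converges locally uniformly, and by the equation
also in $C^2$, to a global solution $w$.

To find its slope, take $\mu\in\mathring\cA$ and $g=-\mu\tau$. For $\tau\le0$
the right hand side of (\ref{compare}) is $O(e^{\epsilon\tau})$, for some
$\epsilon>0$. The function $\varrho_k$ formed from $w^{(k)}$ and $g$ has
$\dot\varrho_k\ge-|m-\mu|$ at $\tau=-k$. Integrating twice gives
\[
\varrho_k(\tau)\le\varrho_k(0)+|m-\mu|\,|\tau|+O(1),\quad-k\le\tau\le0,
\]
uniformly in $k$. Passing to the limit, we obtain
\[
\limsup_{\tau\to-\infty}|w/\tau+m|\le2|m-\mu|.
\]
As $\mathring\cA$ is dense in $\cA$, the left hand side is zero.
\end{proof}

Applying uniqueness to $w$ and $w^*$ shows that $w$ is anti-symmetric exactly
when $m$ is. This completes the proof of Theorem \ref{main}.

\begin{remark}
Uniqueness holds also among non-radial solutions on $\C^*$ with
$w/\log|t|\to-m$ at $0$ and $w\to0$ at $\infty$. Indeed, the proof of
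(\ref{compare}) shows that $\varrho$ is subharmonic for two such solutions, and
the maximum principle gives $\varrho\equiv1$.
\qed
\end{remark}

\end{document}
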